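\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Berry's conjecture}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Jc}{{\mathcal J}}

\title[Failure of small scale equidistribution]{Failure of small scale mass equidistribution for chaotic Laplace eigenfunctions}
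\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry's conjecture, as formulated by Granville and Wigman, predicts that on a closed manifold with ergodic geodesic flow almost all Laplace eigenfunctions equidistribute on all balls above the Planck scale. We disprove it, and show that ergodicity does not imply equidistribution at \emph{any} prescribed shrinking scale. Given $r_0(E)\to0$, however slowly, every closed surface carries a smooth metric with Bernoulli geodesic flow for which a density one subsequence of each eigenbasis puts only a small fixed fraction of the expected mass into a ball of radius larger than $r_0(E)$.

We also give counterexamples in every higher dimension, and show that equidistribution fails below the scale $E^{-1/4}$ in Bunimovich's truncated disc.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
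Let $\M$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge2$. We divide the Riemannian measure by its total mass, so that $\vol(\M)=1$. Let $E_1\le E_2\le\ldots$ be the eigenvalues of $-\Delta$. An \emph{eigenbasis} is a real orthonormal basis $\{\phi_j\}$ of $L^2(\M)$ with $\Delta\phi_j+E_j\phi_j=0$. We compare the mass of $\phi_j$ in a geodesic ball $B_x(r)$ with its expected value by means of
\[
X_j(x,r):=\frac1{\vol(B_x(r))}\int\limits_{B_x(r)}\phi_j(y)^2\,dy .
\]
When the geodesic flow is ergodic, Shnirelman's Theorem \cite{Sh,Ze,CdV} provides a density one set of $j$ along which $X_j(x,r)\to1$ for every fixed ball. Berry's heuristics \cite{Berry} suggest that the ball may shrink, provided that it stays much larger than the wavelength, or \emph{Planck scale}, $E_j^{-1/2}$. Granville and Wigman \cite[\S1.1]{GW} make this precise as follows (see also Lester and Rudnick \cite[\S1.1]{LR}).

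\begin{conjecture}
If the geodesic flow of $\M$ is ergodic and $r_0(E)E^{1/2}\to\infty$, then along a density one set of $j$
\begin{equation}\label{eq:Berry}
\sup_{x\in\M,\ r>r_0(E_j)}|X_j(x,r)-1|\to0 .
\end{equation}
\end{conjecture}

The results in its favour use much more than ergodicity, or else concern integrable systems:

---\ In negative curvature, Han \cite{Han} and Hezari and Rivi\`ere \cite{HR} proved that $X_j(x,r)\asymp1$ along a density one set, for $r=(\log E_j)^{-c}$ with a small $c>0$.

---\ For Hecke--Maass forms, polynomial scales were reached by Luo and Sarnak \cite{LS}, and smaller ones, conditionally, by Young \cite{Young} and (for most centres) by Humphries \cite{Hu}.

---\ On the square two-dimensional torus, Lester and Rudnick \cite{LR} reached $E^{-1/2+o(1)}$, and Granville and Wigman \cite{GW} came within a power of $\log E$ of the Planck scale.

In the other direction, equidistribution can fail on tori \cite{LR,GW}, and it fails along a subsequence of Hecke--Maass forms within any power of $\log E$ of the Planck scale \cite{Hu}. Ergodic billiards can have exceptional eigenfunctions \cite{Hassell,LZ}, but these have density zero. Kaplan and Heller \cite{KH} gave heuristic and numerical evidence that slowly ergodic systems have eigenstates which are non-uniform on fine scales in phase space. We know of no earlier ergodic example for which \eqref{eq:Berry} is proved to fail with $r_0(E)=E^{-1/2+\epsilon}$.

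\subsection{Counterexamples on every surface}
Our main result is that ergodicity, and even the Bernoulli property, implies \eqref{eq:Berry} for no function $r_0(E)\to0$ whatsoever.

\begin{theorem}\label{thm:main}
Let $\M$ be a closed connected surface, let $\kappa>0$ be sufficiently small, and let $r_0(E)$ be a positive function tending to $0$. There exist a $C^\infty$ metric on $\M$, a point $x_0\in\M$, and a function $r(E)\to0$ with $r(E)/r_0(E)\to\infty$, such that:
\begin{enumerate}
\item The geodesic flow is ergodic, and indeed Bernoulli, with a positive Lyapunov exponent almost everywhere.
\item For every eigenbasis there is a density one set of $j$ along which
\[
X_j(x_0,r(E_j))\to\kappa .
\]
\end{enumerate}
\end{theorem}

One may take $r_0(E)=1/\log\log E$, for instance. Thus the logarithmic results of \cite{Han,HR} cannot be turned into equidistribution theorems for general ergodic flows. Moreover the failure is not confined to exceptional eigenfunctions: almost all of them have the wrong limit. It is also inherited by all smaller scales.

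\begin{corollary}\label{cor:all}
Along the density one set of Theorem \ref{thm:main},
\[
\sup_{0<r\le r_0(E_j)}\ \min_{x\in\M}X_j(x,r)\le\kappa+o(1).
\]
\end{corollary}

\subsection{Higher dimensions}

\begin{theorem}\label{thm:high}
For every $n\ge3$ there is a closed connected $n$-manifold for which Theorem \ref{thm:main} holds with ``upper density one'' in place of ``density one''.
\end{theorem}

A set of upper density one has infinite intersection with every set of density one. Hence Berry's conjecture is false, at every prescribed scale, in every dimension $n\ge2$.

\subsection{A classical chaotic billiard}
The metrics above are made to order, but the same effect occurs in a standard model of chaos. For $0<\beta<\pi/2$ let
\[
\Omega=\{x\in\R^2:\ |x|<1,\ x_1<\cos\beta\}
\]
be the truncated disc. Its billiard flow is hyperbolic and ergodic by the work of Bunimovich (\cite{Bu}, see also the introduction of \cite{BZZ}), and Shnirelman's Theorem holds for it \cite{ZZ}. We use Dirichlet eigenfunctions and normalised area. Here and below $N(E)=\#\{j:E_j\le E\}$.

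\begin{theorem}\label{thm:disc}
There is a density one set $\Jc$ such that, for every eigenbasis of $\Omega$ and every $\gamma>1/4$,
\[
\limsup_{E\to\infty}\frac1{N(E)}\sum_{j\in\Jc,\ E_j\le E}X_j(0,E_j^{-\gamma})\le\frac{2\beta}\pi<1 .
\]
\end{theorem}

By Markov's inequality, $X_j(0,E_j^{-\gamma})\le(2\beta/\pi)^{1/2}$ on a set of lower density at least $1-(2\beta/\pi)^{1/2}$.

\subsection{The mechanism, and related work}
On our surfaces a proportion $1-\kappa$ of the geodesics through $x_0$ are closed, with a common period $T$. They form a null set in phase space, so this is compatible with ergodicity. A wave which travels along them returns to itself, and so it must obey the quantisation condition $e^{4iT\sqrt E}\approx1$. But ergodicity forces almost all eigenvalues to violate this condition. Near $x_0$ a typical eigenfunction therefore uses only the remaining proportion $\kappa$ of the directions. The size of the affected ball depends on how slowly the nearby geodesics drift away. The geometric difficulty is to make this drift as slow as we please without losing ergodicity.

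The influence of such focal points on the spectral function was found by Safarov \cite{Sa}, and Sogge and Zelditch \cite{SZ} related them to large eigenfunctions. Our treatment of closed geodesics follows Duistermaat and Guillemin \cite{DG}, Weinstein \cite{We} and Zelditch \cite{Ze2}. Rotationally symmetric caps and scatterers were used to build ergodic flows by Donnay \cite{Do} and by Donnay and Liverani \cite{DL}, and we use the ergodicity criterion of Katok and Burns \cite{Ka} (cf.\ \cite{BG}). The Abel inversion in section \ref{sec:caps} is classical in the theory of Zoll surfaces \cite[Ch.~4]{Besse}. In higher dimensions we flatten cusps as in Heintze's examples (see \cite{BBE}), and we vary eigenvalues with a parameter as Hassell \cite{Hassell} and Gomes \cite{Go} do.

\subsection{Outline of the paper}
In section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:all} from a dynamical and a spectral proposition. These are proved in sections \ref{sec:geom} and \ref{sec:spec}. Theorems \ref{thm:high} and \ref{thm:disc} are proved in sections \ref{sec:high} and \ref{sec:disc}, and section \ref{sec:opt} discusses what remains of the conjecture.

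\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:all}}\label{sec:main}

We identify the unit tangent bundle $S\M$ with the space of rays in $T^*\M$, which does not depend on the metric. We write $\Phi^t$ for the geodesic flow, $\mu$ for the Liouville probability measure, and $SB$ for the part of $S\M$ over $B\subseteq\M$.

Fix a smooth non-decreasing $\eta:\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1/4,\infty)$. Put $\eta_\delta(m)=\eta(|m|-\delta)$, and let $\K$ be the closed convex hull of $\{\eta_\delta:0\le\delta\le1/4\}$ in $C^\infty[-1,1]$. This is a compact metrisable space. Each $\chi\in\K$ is even, is non-decreasing in $|m|$, and equals $1$ for $|m|\ge1/2$. Its zero set is an interval $[-\delta(\chi),\delta(\chi)]$ with $0\le\delta(\chi)\le1/4$.

In the next two propositions the implied constants depend only on $\M$ and $\kappa$.

\begin{proposition}\label{prop:geom}
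Let $\M$ be a closed connected surface and let $\kappa>0$ be sufficiently small. There are a point $x_0\in\M$, and smooth metrics $g_\chi$ and numbers $T_\chi>0$ depending continuously on $\chi\in\K$, with the following properties. Write $\delta=\delta(\chi)$.
\begin{enumerate}
\item There is an open invariant set $\Sc_\chi\subseteq S\M$ of measure $1-O(\delta)$, on which the geodesic flow of $g_\chi$ is Bernoulli, with a positive Lyapunov exponent almost everywhere.
\item Let $0<r\le\delta/4$ and $B=B_{x_0}(r)$. Then
\[
\mu(\Sc_\chi\cap SB)=(\kappa+O(r^2))\,\mu(SB),
\]
and almost every other vector of $SB$ lies in an open set $\Pc_\chi$ disjoint from $\Sc_\chi$.
\item With $r$ as in (2), let $Z\subset\Pc_\chi\cap SB$ be compact. If $\chi'$ is sufficiently close to $\chi$ and $\delta(\chi')\ge4r$, then the geodesic flow of $g_{\chi'}$ at time $T_{\chi'}$ fixes every point of $Z$.
\end{enumerate}
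\end{proposition}

\begin{proposition}\label{prop:spec}
Let $\chi_*\in\K$ with $\delta=\delta(\chi_*)>0$, and let $0<r\le\delta/4$. There are a neighbourhood $\mathcal U$ of $\chi_*$ and a number $H$ with the following property. If $E\ge H$, and $\chi,\chi'\in\mathcal U$ satisfy
\begin{equation}\label{eq:close}
\delta(\chi')\ge4r,\qquad\|g_\chi-g_{\chi'}\|_{C^1}\le1/E,
\end{equation}
then for every eigenbasis of $g_\chi$
\[
\#\{j:\ E_j\le E,\ |X_j(x_0,r)-\kappa|>\delta^{1/4}\}\ll\delta^{1/4}N(E).
\]
\end{proposition}

The threshold $H$ does not depend on $\chi'$. This is what allows us to cover all energies, and not just a sparse sequence of them.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:geom} and \ref{prop:spec}]
Let $\delta_k=4^{-k}$ and $r_k=\delta_{k+1}/4$. We construct $\chi_k\in\K$ with $\delta(\chi_k)=\delta_k$, starting from $\chi_1=\eta_{1/4}$, $\mathcal V_0=\K$ and $H_0=1$.

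Given $\chi_k$ in the interior of $\mathcal V_{k-1}$, apply Proposition \ref{prop:spec} to $(\chi_k,r_k)$ to obtain $\mathcal U_k$ and $H_k$. Increase $H_k$ so that $H_k\ge2H_{k-1}$, and so that $r_0(E)\le r_k/k$ for all $E\ge H_k$. Next choose a closed neighbourhood $\mathcal V_k\subseteq\mathcal U_k\cap\mathcal V_{k-1}$ of $\chi_k$ such that
\[
\|g_\chi-g_{\chi_k}\|_{C^1}\le1/H_k\quad\text{and}\quad\chi(2\delta_k)>0\qquad\text{for all }\chi\in\mathcal V_k .
\]
Finally let $\chi_{k+1}=(1-\epsilon)\chi_k+\epsilon\eta_{\delta_{k+1}}$, with $\epsilon>0$ so small that $\chi_{k+1}$ is interior to $\mathcal V_k$.

Take $\chi\in\bigcap_k\mathcal V_k$. Then $\delta(\chi)=0$, so $g_\chi$ satisfies the first assertion by Proposition \ref{prop:geom}(1). Define $r(E)=r_k$ for $H_k<E\le H_{k+1}$. For $E$ in this range \eqref{eq:close} holds with $r=r_k$ and $\chi'=\chi_{k+1}$, and both $\chi$ and $\chi'$ lie in $\mathcal U_k$.

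Call $j$ bad if $H_k<E_j\le H_{k+1}$ and $|X_j(x_0,r_k)-\kappa|>\delta_k^{1/4}$ for some $k$. If $H_k<E\le H_{k+1}$, then by Proposition \ref{prop:spec} and Weyl's law the number of bad $j$ with $E_j\le E$ is
\[
\ll\delta_k^{1/4}E+\sum_{i<k}\delta_i^{1/4}H_{i+1}\ll E\sum_{i\le k}2^{i-k}\delta_i^{1/4}=o(E).
\]
So the bad $j$ have density zero, and $X_j(x_0,r(E_j))\to\kappa$ along the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $R=r(E_j)$ and $r\le r_0(E_j)=o(R)$. By Fubini's theorem
\[
\int\limits_{B_{x_0}(R-r)}\ \int\limits_{B_x(r)}\phi_j(y)^2\,dy\,dx\le\max_y\vol(B_y(r))\int\limits_{B_{x_0}(R)}\phi_j(y)^2\,dy .
\]
Small balls have asymptotically Euclidean volume. Therefore $\min_xX_j(x,r)\le(1+o(1))X_j(x_0,R)$, uniformly in $r$.
\end{proof}

\section{A family of chaotic surfaces: proof of Proposition \ref{prop:geom}}\label{sec:geom}

\subsection{Discs with a prescribed twist}\label{sec:caps}
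We use rotationally symmetric discs $\D$ whose boundary has a flat \emph{collar}, isometric to $(\R/2\pi\Z)\times[0,\ell]$. The rest of $\D$ is the \emph{cap}. A geodesic which enters $\D$ at angular coordinate $\theta$, making an angle $\psi\in(-\pi/2,\pi/2)$ with the meridian, has Clairaut constant $m=\sin\psi$. It leaves at the same angle, at the point with coordinate $\theta+\pi+\alpha(\psi)$. The odd function $\alpha$ is the \emph{twist}, and we write $\alpha'=d\alpha/d\psi$.

\begin{lemma}\label{lem:cap}
There are $\ell>0$ and smooth metrics on $\D$ of this kind, depending continuously on $\chi\in\K$ and independent of $\chi$ near the collar, such that:
\begin{enumerate}
\item[(a)] For $|m|\le\delta(\chi)$ we have $\alpha=\alpha'=0$, and the time taken to cross $\D$ is
\begin{equation}\label{eq:L}
L_\chi=\pi+\int_0^1\chi\alpha_0\,dm,
\end{equation}
where $\alpha_0$ is positive on $(0,1)$ and independent of $\chi$.
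\item[(b)] For $\delta(\chi)<m\le1/2$ we have $(\alpha\cos\psi)'>0$.
\item[(c)] For $m\ge1/2$ we have $\alpha'\ge2\ell/\cos^2\psi$.
\item[(d)] A geodesic passing within $r\le1/4$ of the centre has $|m|\le2r$.
\end{enumerate}
In particular $\alpha>0$ and $\alpha'>0$ for $m>\delta(\chi)$.
\end{lemma}

\begin{proof}
Mollify $\min(s,\pi/2)$ to get a smooth concave function $\vartheta$ on $[0,\pi/2+2\ell]$, with $\vartheta(s)=s$ for $s\le\pi/2-\ell$, and $\vartheta(s)=\pi/2$ exactly when $s\ge\pi/2+\ell$. We start from the metric $ds^2+f^2d\theta^2$, where $f=\sin\vartheta(s)$. A geodesic with $m>0$ turns through the angle $2m\int_{f>m}f^{-1}(f^2-m^2)^{-1/2}ds$. If $ds$ is replaced by $d\vartheta$ we obtain the value $\pi$ for a round hemisphere. So the twist of this metric is
\begin{equation}\label{eq:alpha0}
\alpha_0=2m\int_{f>|m|}\frac{(1-\vartheta'(s))\,ds}{f\sqrt{f^2-m^2}} .
\end{equation}
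The collar contributes $2\ell\tan\psi$. For $\psi>0$, the substitution $\cot\vartheta=\cot\psi\cos t$ shows that the cap contributes $2\int_0^{\pi/2}(1/\vartheta'-1)\,dt$. For fixed $t$, $\vartheta$ increases with $\psi$, so by concavity this contribution is non-decreasing in $\psi$. Hence $\alpha_0'\ge2\ell/\cos^2\psi$.

The measure $(1-\vartheta')ds$ has mass $2\ell$ and is supported where $f\ge\cos\ell>3/4$. So on $|m|\le1/2$ the even function $\alpha_0/m$ has $C^2$ norm $O(\ell)$. Moreover $(\alpha_0\cos\psi)'>0$ there, because $(1-m^2)/(f^2-m^2)$ is non-decreasing in $|m|$ when $f\le1$.

We now change the metric so that its twist becomes $\alpha=\chi(m)\alpha_0$. Write $(\chi-1)\alpha_0=mG(m^2)$. Then $G$ is smooth on $[0,\infty)$, it is supported in $[0,1/4]$, and $G'=O(\ell)$ uniformly in $\chi$. Put
\[
v(u)=-\frac{u^2}\pi\int_0^\infty G'(u^2+y)\frac{dy}{\sqrt y},
\]
and fix $\ell$ so small that $|v|\le1/2$ for all $\chi$. On the round region $u:=f\le1/2$ we replace the metric by
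\[
\big((1-u^2)^{-1/2}+v(u)\big)^2du^2+u^2d\theta^2 .
\]
Since $v/u^2$ is a smooth function of $u^2$, vanishing for $u\ge1/2$, this is a smooth metric in the coordinate $ue^{i\theta}$. It depends continuously on $\chi$, and (d) holds because $|m|\le u$. The twist changes by
\[
2m\int_{|m|}^{1/2}\frac{v(u)\,du}{u\sqrt{u^2-m^2}}
=-\frac m\pi\int_{m^2}^\infty G'(y)\int_{m^2}^y\frac{dt}{\sqrt{(t-m^2)(y-t)}}\,dy=mG(m^2),
\]
as required. Now (b) and (c) follow from the properties of $\alpha_0$ and the monotonicity of $\chi$.

Finally, write the new metric as $ds^2+f^2d\theta^2$, and for $m>0$ let $W(m)=2\int_{f>m}f^{-1}(f^2-m^2)^{1/2}ds$. Then $dW/dm=-(\pi+\alpha)$ and $W(1)=0$, and the crossing time is $W+m(\pi+\alpha)$. This gives (a).
\end{proof}

\subsection{Gluing the discs}\label{sec:glue}
Choose a cell decomposition of $\M$ whose faces all have the same even number $q$ of sides, and whose vertices all have the same degree $\nu\ge3$. For the sphere take three meridians, for the projective plane take two lines, and for any other surface take its standard polygon. Put
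\[
a=2\pi/q,\qquad\rho=\kappa a/2,
\]
and assume that $\kappa$ is so small that $2\rho<\ell$ and $4\rho<a$.

Replace each face by a copy of $\D$, with vertices at $\theta\in a\Z$, and glue the sides isometrically. Let $x_0$ be the centre of one of the faces. We obtain a \emph{cone surface}, which is flat on the union of the collars except for a cone point of angle $\nu\pi>2\pi$ at each vertex.

Next replace the disc of radius $\rho$ about each vertex by a \emph{scatterer}. This is a smooth disc $ds^2+f_1(s)^2d\omega^2$, $0\le s<s_1$, of negative curvature, where $f_1'$ increases from $1$ to $\nu/2$ and $f_1$ continues smoothly as $\frac\nu2(s-s_1+\rho)$ for $s\ge s_1$. Any $\rho$ can be attained by scaling. We use the same scatterer at every vertex. The resulting smooth metric on $\M$ is $g_\chi$.

Outside the scatterers a geodesic is a geodesic of the cone surface, so $|m|$ is constant along it. Each time that it passes through the collars we develop them onto a $(\theta,y)$-plane, so that the edges lie on $y=0$, the vertices lie in $a\Z\times\{0\}$, and the geodesic has direction $(\sin\psi,\cos\psi)$. The gluing maps are $\theta\mapsto\pm\theta$ modulo $a\Z$, and $\pi\in a\Z$. Hence we may choose the successive developments so that the successive lines meet $y=0$ at
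\begin{equation}\label{eq:cross}
\theta_N=\theta_0+N\alpha,\qquad N=0,1,2,\ldots
\end{equation}
The signed distance of the $N$th line from the vertex $(d,0)$ is
\begin{equation}\label{eq:p}
p=(\theta_N-d)\cos\psi .
\end{equation}
The foot of the perpendicular from that vertex lies at signed distance $-p\tan\psi$ from $(\theta_N,0)$ along the line. The geodesic enters a scatterer when $|p|<\rho$.

\subsection{Jacobi fields}
We represent a perpendicular Jacobi field by the column vector with entries $J,J'$. Let
\[
F(\tau)=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad\Lambda(k)=\begin{pmatrix}1&0\\k&1\end{pmatrix}.
\]
The matrices $\pm F(\tau)$ and $\Lambda(k)$ increase the quadratic form $JJ'$ by $\tau J'^2$ and $kJ^2$ respectively.

When a geodesic crosses a scatterer, we prolong its incoming and outgoing segments as straight lines up to the feet of the perpendiculars from the vertex. We call these points the \emph{entry foot} and the \emph{exit foot}, and we prolong Jacobi fields linearly to them. Each of the two lines is described by a pair $(p,\psi)$, with $\psi$ taken modulo $\pi$, up to a common change of sign.

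\begin{lemma}\label{lem:lens}
The transfer matrix from the entry foot to the exit foot is $\Lambda(k)$, with $k>0$. The scatterer sends $(p,\psi)$ to $(p,\psi+\Theta(p))$, where $\Theta$ is odd modulo $\pi$ and $d\Theta/dp\ne0$.
\end{lemma}

\begin{proof}
Since $f_1$ is increasing, no geodesic is trapped in a scatterer. The normal component of the Killing field $\partial_\omega$ is a Jacobi field, with $(J,J')=(f_1(s)\dot s,f_1'(s))$. This vector equals $\frac\nu2(-b,1)$ on entry and $\frac\nu2(b,1)$ on exit, where $b=(\rho^2-p^2)^{1/2}$ is the distance to the foot. So the transfer matrix fixes $(0,1)$, and as it has determinant $1$ it equals $\Lambda(k)$ for some $k$. Here $k$ is the exit value of $J'$ for the field which enters with $(J,J')=(1,0)$. It is positive because the curvature is negative.

The form of the map on $(p,\psi)$ follows from the rotation and reflection symmetries of the scatterer. The field just considered arises by varying $p$ with $\psi$ fixed, so $|d\Theta/dp|=k$.
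\end{proof}

\begin{lemma}\label{lem:drift}
The transfer matrix from an exit foot to the next entry foot is $\pm F(\tau)$, with $\tau\ge0$. If $\tau=0$ then $|\sin\psi|\le\delta(\chi)$, and the two feet have the same pair $(p,\psi)$.
\end{lemma}

\begin{proof}
If the geodesic stays in the collars, then $\tau$ is a positive length. Otherwise it crosses $N\ge1$ caps, and we may take $\psi\ge0$. On $\partial\D$ a variation $(d\theta,d\psi)$ corresponds to $(J,J')=\pm(\cos\psi\,d\theta,d\psi)$. So the transfer matrix across $\D$ is $\pm F(\alpha'\cos\psi)$.

Place the first vertex at $(0,0)$ and the second at $(d,0)$, where $d\in a\Z$, and let $p_0,p_1$ be the corresponding distances \eqref{eq:p}. By \eqref{eq:cross},
\[
\tau=p_0\tan\psi+N\alpha'\cos\psi-p_1\tan\psi=N\alpha'\cos\psi-(N\alpha-d)\sin\psi,
\]
and
\[
|N\alpha-d|\cos\psi=|p_1-p_0|<2\rho .
\]
If $m\ge1/2$, then Lemma \ref{lem:cap}(c) gives $\tau\ge(2\ell-2\rho)/\cos\psi>0$. If $m<1/2$, then $|N\alpha-d|<a$. Since $\alpha\ge0$ this forces $d\ge0$, and therefore $\tau\ge N(\alpha\cos\psi)'$. By Lemma \ref{lem:cap}(b) this is positive when $m>\delta(\chi)$. In the remaining case $\alpha=\alpha'=0$, so that $d=0$, $\tau=0$ and $p_1=p_0$.
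\end{proof}

\subsection{Ergodicity}
We use the following case of the theorem of Katok and Burns on contact flows \cite[\S2 and Theorem 4.2]{Ka}.

\begin{theorem}[Katok--Burns]\label{thm:KB}
Let $U$ be an open subset of the unit tangent bundle of a closed smooth Riemannian $n$-manifold. For $v\in U$ let $Q_v$ be a quadratic form on the perpendicular Jacobi fields along the geodesic of $v$. Suppose that $Q_v$ is continuous in $v$, and is respectively positive and negative definite on two continuous fields of subspaces of dimension $n-1$. Assume that:
\begin{enumerate}
\item $Q_{\Phi^tv}(J)\ge Q_v(J)$ whenever $t\ge0$ and $v,\Phi^tv\in U$;
\item for almost every $v\in U$ there are $t_-<0<t_+$ with $\Phi^{t_\pm}v\in U$ and $Q_{\Phi^{t_-}v}(J)<Q_v(J)<Q_{\Phi^{t_+}v}(J)$ for all $J\ne0$.
\end{enumerate}
If $\bigcup_t\Phi^tU$ is connected, then the flow on this set is ergodic and Bernoulli, and its transverse Lyapunov exponents are non-zero almost everywhere.
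\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
(1) Let $U$ consist of the vectors in the flat annuli of radii $\rho$ and $2\rho$ about the vertices which are heading into the scatterer. Let $Q_v$ be the value of $JJ'$ at the entry foot. It is definite on the two lines given by $J'=\pm J$ at that foot.

Lemmas \ref{lem:lens} and \ref{lem:drift} give the first condition of Theorem \ref{thm:KB}. They also give a strict increase for all $J\ne0$ as soon as one $\tau$ is positive. Almost every $v\in U$ returns to $U$ infinitely often. If every $\tau$ in its future vanishes, then $|\sin(\psi+i\Theta(p))|\le1/4$ for all integers $i\ge1$. Then $\Theta(p)/\pi$ is rational, which happens for only countably many $p$. The same argument applies to the past, so the second condition holds.

The set $\Sc_\chi=\bigcup_t\Phi^tU$ consists of the vectors whose geodesic meets a scatterer. It is connected, because $U$ has one component for each vertex and the edges are geodesics joining the scatterers. So Theorem \ref{thm:KB} applies.

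Now consider a geodesic with $|m|<1$ which meets no scatterer. By \eqref{eq:cross} and \eqref{eq:p}, $\alpha/a$ is rational. As $\alpha'>0$ for $|m|>\delta$, almost all such geodesics have $|m|\le\delta$. In each copy of $\D$ the Liouville measure is a constant multiple of $dm\,d\theta\,dt$, so these geodesics fill a set of measure $O(\delta)$.

(2) Let $\Pc_\chi$ be the set of vectors whose geodesic has $|m|<\delta$ and
\begin{equation}\label{eq:miss}
\dist(\theta_0,a\Z)\cos\psi>\rho .
\end{equation}
Here $\alpha=0$, so this is an open invariant set whose geodesics miss the closed scatterers. A vector of $SB$ has $|m|\le2r<\delta$. It lies in $\Pc_\chi$ if \eqref{eq:miss} holds, and in $\Sc_\chi$ if the opposite strict inequality holds. By rotational symmetry, $\theta_0$ is uniformly distributed when $m$ is given. So the proportion of $SB$ in $\Sc_\chi$ is the mean of $2\rho/(a\cos\psi)=\kappa+O(r^2)$.

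(3) Along a geodesic in $\Pc_\chi$, both $|\psi|$ and the distance from the crossing point to the nearest vertex are constant. Given these two numbers, there are at most $4q$ ways of entering each face, and the flow permutes them. Hence the geodesic closes after $N_0$ crossings, for an integer $N_0$ depending only on the cell decomposition. By Lemma \ref{lem:cap}(a) it has period
\begin{equation}\label{eq:T}
T_\chi:=N_0L_\chi .
\end{equation}
For the metric $g_{\chi'}$, the vectors of $Z$ have $|m|\le2r<\delta(\chi')$. They still satisfy \eqref{eq:miss} if $\chi'$ is close to $\chi$. Thus $Z\subset\Pc_{\chi'}$.
\end{proof}

\section{Proof of Proposition \ref{prop:spec}}\label{sec:spec}

\subsection{Three lemmas}
Write $\lambda_j=\sqrt{E_j}$ and $P=\sqrt{-\Delta}$, and let $\E$ denote the average over those $j$ with $E_j\le E$. For $b\in C^\infty(S\M)$, let $\Op(b)$ be a classical pseudodifferential operator of order $0$ with principal symbol $b$ and wave front set in $\supp b$.

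We use the symbol calculus, Egorov's theorem and the local Weyl law as in \cite{Zw}. Their error terms depend on only finitely many derivatives of the metric, and not on the eigenbasis. We may therefore let $E\to\infty$ while the metric converges in $C^\infty$ to a metric $g_*$. All limits in Lemmas \ref{lem:sea} and \ref{lem:cluster} are taken in this sense, with $\mu$ and $\Phi^t$ referring to $g_*$. In these two lemmas the dimension is arbitrary, $0<\epsilon\le1/2$, and we assume that the flow of $g_*$ is ergodic on an open invariant set $\Sc$ with $\mu(\Sc)\ge1-\epsilon$.

\begin{lemma}\label{lem:sea}
Let $B=B_x(r)$, and suppose that $SB$ is the disjoint union of $\Sc\cap SB$, an open set $\Pc$, and a null set. There is $b\in C_c^\infty(\Pc)$ such that
\[
\limsup\E\left|X_j(x,r)-\frac{\mu(\Sc\cap SB)}{\mu(SB)}-\langle\Op(b)\phi_j,\phi_j\rangle\right|\ll\epsilon^{1/2},
\]
with an absolute implied constant.
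\end{lemma}

\begin{lemma}\label{lem:cluster}
Suppose that $t\to t_*>0$. The proportion of the $j$ with $E_j\le E$ for which $|e^{it\lambda_j}-1|\le\epsilon$ is $O(\epsilon)+o(1)$, with an absolute implied constant.
\end{lemma}

The third lemma is standard; see \cite[\S3]{DG}, \cite[\S29.2]{Ho} and \cite{Ze2}.

\begin{lemma}\label{lem:period}
Suppose that $\Phi^T$ is the identity on an open set $V\subseteq S\M$, and let $b\in C_c^\infty(V)$. Then $\Op(b)(e^{4iTP}-1)$ is a classical pseudodifferential operator of order $-1$. For fixed $V$ and $b$, its norm from $H^{-1}$ to $L^2$ is bounded when the metric and $T$ range over compact sets.
\end{lemma}

Indeed, on the flow-out of $V$ the Fourier integral operator $e^{iTP}$ is associated with the identity, so it is pseudodifferential there. The subprincipal symbol of $P$ vanishes, so the principal symbol of $e^{iTP}$ is a Maslov factor, which is a fourth root of unity. The bound is uniform because the parametrix depends continuously on the metric and on $T$.

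\begin{proof}[Proof of Proposition \ref{prop:spec} assuming Lemmas \ref{lem:sea} and \ref{lem:cluster}]
We may assume that $\delta$ is small. Consider any sequence with $E\to\infty$ and $\chi,\chi'\to\chi_*$ which satisfies \eqref{eq:close}. It suffices to show that the proportion of exceptional $j$ is $O(\delta^{1/4})+o(1)$ along it.

By Proposition \ref{prop:geom}, Lemmas \ref{lem:sea} and \ref{lem:cluster} apply with $\epsilon\asymp\delta$. Lemma \ref{lem:sea} and Markov's inequality give $b\in C_c^\infty(\Pc_{\chi_*}\cap SB)$ such that, with $A=\Op(b)$,
\begin{equation}\label{eq:split}
|X_j(x_0,r)-\kappa-\langle A\phi_j,\phi_j\rangle|\le\tfrac12\delta^{1/4}
\end{equation}
for all but a proportion $O(\delta^{1/4})+o(1)$ of the $j$.

Let $\Delta'$ and $P'$ belong to $g_{\chi'}$, and let $T=T_{\chi'}$. Since $\|\phi_j\|_{H^2}\ll E$, \eqref{eq:close} gives $\|(\Delta'+E_j)\phi_j\|\ll1$. Hence $\|(P'-\lambda_j)\phi_j\|\ll1/\lambda_j$, and
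\[
\|(e^{4iTP'}-e^{4iT\lambda_j})\phi_j\|\ll1/\lambda_j .
\]
By Proposition \ref{prop:geom}(3), Lemma \ref{lem:period} applies to $g_{\chi'}$ on a fixed neighbourhood of $\supp b$. Therefore
\[
\|A(e^{4iTP'}-1)\phi_j\|\ll_b\|\phi_j\|_{H^{-1}}\ll1/\lambda_j .
\]
Together these give
\[
|e^{4iT\lambda_j}-1|\cdot\|A\phi_j\|\ll_b1/\lambda_j .
\]
By Lemma \ref{lem:cluster}, the first factor exceeds $\epsilon$ for all but a proportion $O(\delta)+o(1)$ of the $j$. For the others with $E_j\ge E^{1/2}$ we get $\|A\phi_j\|=o(1)$, and the result follows from \eqref{eq:split}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:sea} and \ref{lem:cluster}}

\begin{proof}[Proof of Lemma \ref{lem:sea}]
The local Weyl law states that $\E\langle\Op(b)\phi_j,\phi_j\rangle\to\int b\,d\mu$. With Egorov's theorem it gives, as in the proof of Shnirelman's Theorem,
\begin{equation}\label{eq:var}
\limsup\E|\langle\Op(b)\phi_j,\phi_j\rangle-c|^2\le\int\Big|\frac1t\int_0^tb\circ\Phi^s\,ds-c\Big|^2d\mu
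\end{equation}
for every constant $c$ and every $t>0$. Suppose that $b$ is supported in $\Sc$ and $c=\int b\,d\mu$. As $t\to\infty$ the time averages converge in $L^2$ to $c\mathbf 1_\Sc/\mu(\Sc)$, so
\begin{equation}\label{eq:varsea}
\limsup\E|\langle\Op(b)\phi_j,\phi_j\rangle-c|^2\le2\epsilon|c|^2 .
\end{equation}

Now smooth $\mathbf 1_B/\vol(B)$ in a thin neighbourhood of $\partial B$ to obtain $b_0\in C_c^\infty(B)$. If the neighbourhood is thin enough, then $b_0$ is within $\epsilon$ of $\mathbf 1_B/\vol(B)$ in $L^2$. Moreover, the local Weyl law for a smooth majorant of that neighbourhood gives
\[
\limsup\E\Big|X_j(x,r)-\int b_0\phi_j^2\Big|\le\epsilon .
\]
As $\Sc$ and $\Pc$ are open, we may write $b_0=b_1+b+b_2$, with $b_1\in C_c^\infty(\Sc)$, $b\in C_c^\infty(\Pc)$ and $\|b_2\|_{L^2(\mu)}\le\epsilon$. Then $\int b_1\,d\mu=\mu(\Sc\cap SB)/\mu(SB)+O(\epsilon)$. It remains to apply \eqref{eq:varsea} to $b_1$, and \eqref{eq:var} with $c=0$ to $b_2$.
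\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
Fix an integer $k\ne0$. The fixed points of $\Phi^{kt_*}$ form a closed set, which by ergodicity meets $\Sc$ in a null set. Extend the flow homogeneously to $T^*\M\setminus0$. We can then choose finitely many real $a_i\in C_c^\infty(\{0<|\xi|<1\})$ such that $\sum_ia_i^2\le1$, the mean of $\sum_ia_i^2$ over $\{|\xi|<1\}$ is at least $1-2\epsilon$, and
\[
\Phi^{\pm kt_*}(\supp a_i)\cap\supp a_i=\emptyset .
\]
Let $A_i$ be the semiclassical quantisation of $a_i$ with $h=E^{-1/2}$, and put $w_j=\sum_i\|A_i\phi_j\|^2$. The symbol calculus gives $w_j\le1+o(1)$, $\sum_{E_j>E}w_j=o(1)$, and
\[
\sum_jw_j=\sum_i\|A_i\|_{HS}^2\ge(1-2\epsilon-o(1))N(E).
\]
Hence $\E|1-w_j|\le2\epsilon+o(1)$. On the other hand, by propagation of singularities,
\[
\sum_jw_j\cos(kt\lambda_j)=\sum_i\operatorname{tr}\big(A_i\cos(ktP)A_i^*\big)=O(h^\infty).
\]
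Therefore $|\E\cos(kt\lambda_j)|\le2\epsilon+o(1)$.

Let $K=\lfloor1/\epsilon\rfloor$. It follows that the Fej\'er kernel $\sum_{|k|<K}(1-|k|/K)\cos(kt\lambda_j)$ has mean $O(1)$. It is non-negative, and it is $\gg1/\epsilon$ when $|e^{it\lambda_j}-1|\le\epsilon$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

We multiply one of our surfaces by a flat torus, and attach a negatively curved piece to restore ergodicity. The trapped geodesics are then no longer closed. The quantisation condition is replaced by an arithmetic one, which comes from the fact that the eigenvalues of the torus are integers.

\subsection{The manifolds}
Apply section \ref{sec:glue} to the torus $\M_2$ divided into $2\times2$ squares, so that $q=\nu=4$. Remove the cap of the face diagonally opposite to the face of $x_0$, and call the remaining surface $\Sigma$. Its boundary has a flat collar of circumference $2\pi$. The geodesics of $\Pc_\chi$ which pass near $x_0$ cross each face from one side to the opposite side. So they stay in the row or the column of $x_0$, and never enter the punctured face.

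Take a finite volume hyperbolic $n$-manifold all of whose cusps have torus cross-sections, one of them a cubic torus. An example comes from the principal congruence subgroup of level $4$ in the integral orthogonal group of $2z_0z_n+z_1^2+\dots+z_{n-1}^2$. By Minkowski's lemma this group is torsion-free and its cusp stabilisers consist of translations, and at the cusp $(1,0,\ldots,0)$ the translation lattice is $4\Z^{n-1}$.

In each cusp $du^2+e^{-2u}|dy|^2$, replace $e^{-u}$ for large $u$ by a smooth function which has negative first derivative and positive second derivative until it becomes a positive constant. Cut each cusp off in its flat part. Keep one cubic boundary torus, and close up every other one by identifying points which differ by a fixed half period. After rescaling we have a compact manifold $Y$ of non-positive curvature, with a flat collar and with boundary $\T^{n-1}=(\R/2\pi\Z)^{n-1}$. Outside the flat collars lies a connected open set $Y^-$ on which the curvature is negative. Let
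\[
\M=(\Sigma\times\T^{n-2})\cup Y,\qquad y_0=(x_0,0).
\]
Fix a non-zero $\zeta\ge0$ in $C_c^\infty(Y^-)$. Multiply the metric by $e^{2s\zeta}$, where $0\le s\le s_0$ and $s_0$ is so small that the curvature of $Y^-$ stays negative. Call the result $g_{\chi,s}$.

\begin{lemma}\label{lem:highgeom}
The flow of $g_{\chi,s}$ is Bernoulli, with non-zero transverse exponents, on an open invariant set $\Sc\supseteq SY^-$ of measure $1-O(\delta(\chi))$. Let $0<r\le\delta(\chi)/4$ and $B=B_{y_0}(r)$. Let $\Pc$ be the open set of vectors in $SB$ whose $\Sigma$-component is non-zero and has its direction in $\Pc_\chi$. Then $SB$ is the disjoint union of $\Sc\cap SB$, $\Pc$ and a null set, and $\mu(\Sc\cap SB)=(\kappa+O(r^2))\mu(SB)$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:KB} with the connected set $U=SY^-$ and with $Q=\langle J,J'\rangle$. By the Jacobi equation, $Q$ is non-decreasing in $Y$ and strictly increasing in $Y^-$. It remains to consider a passage through $\Sigma\times\T^{n-2}$, from boundary to boundary.

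There $J$ is the orthogonal sum of an affine field, whose contribution to $Q$ is non-decreasing, and a perpendicular Jacobi field on $\Sigma$. The transfer matrix of the latter is a product of matrices $\Lambda(k)$ and $\pm F(\tau)$. Lemmas \ref{lem:lens} and \ref{lem:drift} cover every factor except those which begin or end on $\partial\Sigma$. Between $\partial\Sigma$ and a foot we have
\[
\tau=\frac\ell{\cos\psi}+N\alpha'\cos\psi\pm p\tan\psi>0,
\]
because $|p|<\rho<\ell$. If no scatterer is met, then $\tau=2\ell/\cos\psi+N\alpha'\cos\psi>0$. So $Q$ does not decrease, and the theorem applies to $\Sc=\bigcup_t\Phi^tU$.

Almost every vector over $Y$ lies in $\Sc$. By ergodicity, almost every geodesic of $\Sc_\chi\subseteq S\M_2$ enters the removed cap. So almost every vector over $\Sigma\times\T^{n-2}$ whose $\Sigma$-component has its direction in $\Sc_\chi$ reaches $Y^-$. The vectors of $\Pc$ never do. Since $B$ is invariant under rotation about $x_0$, the measure statements now follow as in the proof of Proposition \ref{prop:geom}.
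\end{proof}

\subsection{Resonant energies}
In the next two lemmas $\chi$ is fixed, and $\delta=\delta(\chi)$ is small and positive.

\begin{lemma}\label{lem:res}
Suppose that $L_\chi/\pi$ is rational. There are a positive integer $D$ and real numbers $c_0,C$, depending only on $\chi$, with the following property. Let $r$ and $\Pc$ be as in Lemma \ref{lem:highgeom}, and put
\[
\Zc=c_0+D^{-1}\Z+[-Cr,Cr].
\]
Then, for every $s$ and every $b\in C_c^\infty(\Pc)$, we have $\|\Op(b)\phi_j\|\to0$ as $E_j\to\infty$ outside $\Zc$, uniformly in the eigenbasis.
\end{lemma}

\begin{lemma}\label{lem:hadamard}
Let $\Zc$ be a periodic union of intervals, of density at most $\delta$. Every interval $I\subseteq[0,s_0]$ of positive length contains an $s$ for which the eigenvalues $E_j(s)$ of $g_{\chi,s}$ satisfy
\[
\liminf_{N\to\infty}\frac1N\#\{j\le N:\ E_j(s)\in\Zc\}\ll\delta .
\]
The implied constant does not depend on $\chi$, $\Zc$ or $I$.
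\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:high} assuming Lemmas \ref{lem:res} and \ref{lem:hadamard}]
By enlarging $r_0$ we may assume that it is continuous and decreasing. Let $\mathcal O_k$ be the set of $(\chi,s)\in\K\times[0,s_0]$ with $\chi(1/k)>0$ for which there exist $N\ge k^2$ and $r$ such that
\begin{enumerate}
\item[(i)] $k\,r_0(E_{\lceil N/k\rceil})<r<1/k$;
\item[(ii)] for every eigenbasis, fewer than $N/k$ of the $j\le N$ have $|X_j(y_0,r)-\kappa|\ge1/k$.
\end{enumerate}
Along a convergent sequence of metrics the eigenvalues converge, and the first $N$ eigenfunctions converge, along a subsequence, to the first $N$ members of an eigenbasis of the limit. Hence $\mathcal O_k$ is open.

It is also dense. Finite convex combinations of the $\eta_{\delta'}$ with $\delta'>0$ are dense in $\K$. Mix such a combination with a small multiple of $\eta_\delta$, where $\delta$ is as small as we like. Then $\delta(\chi)=\delta$, and by \eqref{eq:L} we can choose the multiple so that $L_\chi/\pi$ is rational. Choose $r\le\delta/4$ so small that the set $\Zc$ of Lemma \ref{lem:res} has density at most $\delta$. Then choose $s$ in any given interval by Lemma \ref{lem:hadamard}. By Lemmas \ref{lem:sea}, \ref{lem:highgeom} and \ref{lem:res} there are arbitrarily large $N$ such that, in every eigenbasis, all but $O(\delta^{1/4}N)$ of the $j\le N$ satisfy $|X_j(y_0,r)-\kappa|\le\delta^{1/4}$. So $(\chi,s)\in\mathcal O_k$ if $\delta$ was small enough.

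By Baire's theorem there is $(\chi,s)\in\bigcap_k\mathcal O_k$. Then $\delta(\chi)=0$, so the flow is Bernoulli by Lemma \ref{lem:highgeom}. Let $N_k,r_k$ be as in (i) and (ii). Pass to a sequence of $k$ for which the intervals $[E_{\lceil N_k/k\rceil},E_{N_k}]$ are disjoint. Put $r(E)=r_k$ on these intervals, and $r(E)=r_0(E)^{1/2}$ elsewhere. The $j\in[N_k/k,N_k]$ with $|X_j(y_0,r_k)-\kappa|<1/k$ form the required set of upper density one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
On $\Sigma\times\T^{n-2}$ we expand
\[
\phi_j(x,y)=\sum_{l\in\Z^{n-2}}u_l(x)e^{i\langle l,y\rangle},\qquad(\Delta_\Sigma+\omega_l^2)u_l=0,\qquad\omega_l^2=E_j-|l|^2 .
\]
On $\supp b$ the $\Sigma$-component has length at least $2c$, for some $c>0$. Choose $b_0\in C_c^\infty(\Pc_\chi\cap SB_{x_0}(r))$ equal to $1$ on the directions of these components. Let $A=\Op(b_0)$ act on $\M_2$, with kernel supported over $B_{x_0}(r)$. With $h=1/\lambda_j$, the product of $A$ and a smooth cutoff to $|hl|^2\le1-c^2$ is semiclassically elliptic at the unit covectors in $\supp b$. Therefore
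\[
\|\Op(b)\phi_j\|^2\ll\sum_{l:\ \omega_l^2\ge c^2E_j}\|Au_l\|^2+o(1).
\]
It suffices to show that $\|Au_l\|=o(\|u_l\|)$, uniformly in these $l$, when $E_j\notin\Zc$.

Let $P=\sqrt{-\Delta}$ on $\M_2$, and let $T=T_\chi$. By Lemma \ref{lem:period}, $P(e^{4iTP}-1)$ is pseudodifferential of order $0$ on $\Pc_\chi$. Its principal symbol $\sigma$ is invariant under the flow, and its value on a geodesic depends only on the metric near that geodesic. A geodesic of $\Pc_\chi$ has a neighbourhood isometric to that of a geodesic with the same $|m|$ on the sphere of revolution $\D\cup\D$. On that sphere, $\sigma$ is a smooth function of $m\in(-\delta,\delta)$ alone. Hence there are constants $\sigma_0$ and $C_1>0$, depending only on $\chi$, such that
\begin{equation}\label{eq:sigma}
|\sigma-\sigma_0|\le C_1r\qquad\text{on }\Pc_\chi\cap SB_{x_0}(r).
\end{equation}

Write $\omega=\omega_l$. Multiply $u_l/\|u_l\|$ by a cutoff which vanishes near $\partial\Sigma$ and equals $1$ outside the punctured face. This gives a function $u$ on $\M_2$ which is microlocalised at frequency $\omega$, and $(\Delta+\omega^2)u$ is supported in the punctured face. The geodesics through $\supp b_0$ avoid that face. So Duhamel's formula and Egorov's theorem give $Ae^{4iTP}u=e^{4iT\omega}Au+O(\omega^{-\infty})$. Consequently
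\[
\omega(e^{4iT\omega}-1)Au=\omega A(e^{4iTP}-1)u+o(1)=\Op(b_0\sigma)u+o(1)
\]
in $L^2$. By \eqref{eq:sigma} and G\aa rding's inequality,
\[
|\omega(e^{4iT\omega}-1)-\sigma_0|\cdot\|Au\|\le C_1r\|Au\|+o(1).
\]
Thus $\|Au\|=o(1)$ unless $|\omega(e^{4iT\omega}-1)-\sigma_0|\le2C_1r$. In that case, for large $\omega$, we have $4T\omega=2\pi k+(\operatorname{Im}\sigma_0+O(r))/\omega$ for some integer $k$. Squaring,
\[
E_j=|l|^2+\omega^2=|l|^2+\Big(\frac{\pi k}{2T}\Big)^2+\frac{\operatorname{Im}\sigma_0}{2T}+O(r).
\]
By \eqref{eq:T} the number $(\pi/2T)^2$ is rational. Taking $D$ to be its denominator and $c_0=\operatorname{Im}\sigma_0/2T$, we conclude that $E_j\in\Zc$ for a suitable $C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hadamard}]
By analytic perturbation theory each $E_j(s)$ is continuous and piecewise analytic. For all but countably many $s$ there is an eigenbasis for which
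\[
\dot E_j=(n-2)\int\zeta|\nabla\phi_j|^2-nE_j\int\zeta\phi_j^2=-2E_j\int\zeta\phi_j^2+\frac{n-2}2\int(\Delta\zeta)\phi_j^2 .
\]
In particular $-C_2E_j\le\dot E_j\le C_2$ for large $j$, and $E_j(s)\asymp E_j(0)$.

Since $SY^-\subseteq\Sc$, we may apply \eqref{eq:varsea} to $\zeta$. It follows that for each of these $s$ we have $\dot E_j\le-cE_j$ outside a set of $j$ of upper density $O(\delta)$. The constants $c>0$ and $C_2$ do not depend on $\chi$ or $s$.

For a given $j$, the set of $s\in I$ with $E_j(s)\in\Zc$ and $\dot E_j\le-cE_j$ has measure
\[
\ll\frac1{E_j(0)}\int_I\mathbf 1_\Zc(E_j(s))\,(C_2-\dot E_j(s))\,ds\ll\delta|I|+O_\Zc\Big(\frac1{E_j(0)}\Big).
\]
Here we used that $|\int_I\mathbf 1_\Zc(E_j)\dot E_j\,ds|$ is the measure of $\Zc$ in an interval of length $O(E_j(0)|I|)$. Averaging over $j$, and using the reverse Fatou lemma for the exceptional $j$, we obtain
\[
\limsup_{N\to\infty}\int_I\frac1N\#\{j\le N:\ E_j(s)\in\Zc\}\,ds\ll\delta|I| .
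\]
Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:disc}}\label{sec:disc}

Let $\Jc=\{j:\ 1-\cos(8\lambda_j)\ge1/\log\lambda_j\}$. The proof of Lemma \ref{lem:cluster} applies to $\Omega$ with every $\epsilon>0$. One need only choose the $a_i$ with supports over the interior, on orbits which make finitely many transversal reflections and avoid the corners during the time in question. Such orbits form an open set of full measure, and singularities propagate along them in the usual way \cite[Ch.~24]{Ho}, \cite{ZZ}. Hence $\Jc$ has density one.

In this section norms are taken with respect to Lebesgue measure. Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For $b\in C_c^\infty(\R^2\setminus0)$ and $h>0$ put
\[
e_{b,x}(y)=\frac{\zeta(y)}{(2\pi)^2}\int b(h\xi)e^{i\langle x-y,\xi\rangle}d\xi,\qquad\text{so that}\quad\|e_{b,x}\|\le\frac{\|b\|}{2\pi h}.
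\]
Call $\xi\ne0$ \emph{trapped} if $|\xi_1|<|\xi|\cos\beta$. This says that the diameter in the direction $\xi$ avoids the flat side of $\Omega$. A proportion $1-2\beta/\pi$ of all directions are trapped.

\begin{lemma}\label{lem:disc}
Let $b$ be supported in the trapped directions, and let $\gamma>1/4$. There is $c>0$ such that, uniformly for $|x|\le h^{2\gamma}$,
\[
\|(1-\cos8P)e_{b,x}\|\ll h^{c-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:disc} assuming Lemma \ref{lem:disc}]
Fix $\epsilon>0$. Let $\mathcal A$ be the annulus $1\le|\xi|\le1+\epsilon$, and let $I_h=\{j:1\le h\lambda_j\le1+\epsilon\}$. By Weyl's law, $\#I_h\sim(2\pi h)^{-2}|\Omega||\mathcal A|$.

Choose $b_1,b_2\in C_c^\infty(\R^2\setminus0)$ with $b_1+b_2=1$ near $\mathcal A$, such that $b_1$ is supported in the trapped directions and $\|b_2\|^2\le(2\beta/\pi+\epsilon)|\mathcal A|$. For $j\in I_h$, the semiclassical Fourier transform of $\zeta\phi_j$ is negligible outside any neighbourhood of $\mathcal A$, by ellipticity. So for $x$ near $0$
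\[
\phi_j(x)=\int\phi_je_{b_1,x}+\int\phi_je_{b_2,x}+O(h^\infty).
\]
The functions $|\Omega|^{-1/2}\phi_j$ are orthonormal. By Lemma \ref{lem:disc} and the definition of $\Jc$, for $|x|\le h^{2\gamma}$,
\[
\sum_{j\in I_h\cap\Jc}\Big|\int\phi_je_{b_1,x}\Big|^2\ll(\log h)^2h^{2c-2}=o(\#I_h).
\]
By Bessel's inequality,
\[
\sum_{j\in I_h}\Big|\int\phi_je_{b_2,x}\Big|^2\le\frac{|\Omega|\,\|b_2\|^2}{(2\pi h)^2}\le\Big(\frac{2\beta}\pi+\epsilon+o(1)\Big)\#I_h .
\]
The last bound therefore also holds for $\sum_{j\in I_h\cap\Jc}\phi_j(x)^2$ and, on averaging over $x$, for $\sum_{j\in I_h\cap\Jc}X_j(0,h^{2\gamma})$. For $j\in I_h$ we have $X_j(0,E_j^{-\gamma})\le(1+\epsilon)^{4\gamma}X_j(0,h^{2\gamma})$. The theorem follows on summing over $1/h=(1+\epsilon)^{-k}\sqrt E$ for $k=1,2,\ldots$, and then letting $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
We may assume that $\gamma\le1/2$. Choose $\nu$ with $1-2\gamma<\nu<1/2$, and write $e=e_{b,x}$. We first work in the whole unit disc, with Dirichlet operator $P_0=\sqrt{-\Delta}$, and expand $e$ in its eigenfunctions $J_{|m|}(z|y|)e^{im\theta}$, where $J_{|m|}(z)=0$.

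The function $e$ is a rapidly decaying bump of width $h$ about $x$. So $\|\partial_\theta e\|\ll(1+|x|/h)h^{-1}\ll h^{2\gamma-2}$, and the terms with $|m|>h^{-\nu}$ have total norm $O(h^{\nu+2\gamma-2})$. Since $b$ vanishes near $0$, the terms with $z\le c_1/h$ have norm $O(h^\infty)$, for some $c_1>0$. For the remaining terms we use
\[
J_{|m|}(z)=\Big(\frac2{\pi z}\Big)^{1/2}\Big(\cos\Big(z-\frac{|m|\pi}2-\frac\pi4\Big)+O\Big(\frac{1+m^2}z\Big)\Big)\qquad(z\ge1+m^2).
\]
It shows that $8z\in2\pi\Z+O(h^{1-2\nu})$. Hence $\|(1-\cos8P_0)e\|\ll h^{c-1}$ with $c=\min(\nu+2\gamma-1,1-2\nu)>0$.

The semiclassical wave front set of $e$ lies over the origin, in a compact set of trapped directions. The rays which start there are diameters, and they reflect perpendicularly at the circle. By propagation of singularities, for $0\le t\le8$ the wave $\cos(tP_0)e$ is $O(h^\infty)$, with all its derivatives, near the closed segment that was cut from the disc. Multiply it by a cutoff which vanishes on this segment and equals $1$ outside a small neighbourhood of it. We obtain a solution of the Dirichlet wave equation in $\Omega$, up to $O(h^\infty)$. By Duhamel's formula, $\cos(8P)e=\cos(8P_0)e+O(h^\infty)$ in $L^2(\Omega)$, and the lemma follows.
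\end{proof}

\section{Is this optimal?}\label{sec:opt}

\subsection{The metric must depend on the scale}
Fix a metric with ergodic flow, and an eigenbasis. Along Shnirelman's subsequence the measures $\phi_j^2\,dy$ converge weakly to the volume. By compactness, $X_j(x,r)\to1$ uniformly for $x\in\M$ and $r\ge1/k$, for each $k$. A diagonal argument then yields \emph{some} $r_0(E)\to0$ for which \eqref{eq:Berry} holds. So no single metric can defeat every scale, and the order of the quantifiers in Theorem \ref{thm:main} cannot be improved.

\subsection{What remains of the conjecture}
Our examples have conjugate points. They say nothing about negatively curved manifolds, for which \eqref{eq:Berry} may well hold with $r_0(E)=E^{-1/2+\epsilon}$. Nor do they contradict the weaker prediction of equidistribution about \emph{most} centres, studied in \cite{GW,Hu}. They do show that a statement which is uniform in the centre needs a hypothesis beyond ergodicity, mixing and non-zero Lyapunov exponents. We have not been able to take $\kappa=0$ in Theorem \ref{thm:main}, or to obtain density one in Theorem \ref{thm:high}.

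\end{document}
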